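# A first order identity and the associated continuous dual $q$-Hahn polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Ismail and Masson gave six ${}_3\phi_2$ solutions of the associated continuous dual $q$-Hahn recurrence, identified the minimal one, and computed the weight function. We give a short proof of these results. One elementary identity makes all six series telescope, and the only $q$-series formula needed afterwards is the $q$-binomial theorem.

## 1. Introduction.

The continuous dual $q$-Hahn polynomials are the Askey-Wilson polynomials [4] with one parameter equal to zero. Ismail and Rahman [13] treated the associated Askey-Wilson polynomials by means of ${}_8\phi_7$ contiguous relations. Gupta, Ismail and Masson [10] solved the associated continuous dual $q$-Hahn recurrence at the ${}_3\phi_2$ level. They quote three contiguous relations, carry out an elimination, and obtain the asymptotics from a ${}_3\phi_2$ transformation. Our aim is to prove both of their theorems without these tools.

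The same recurrence is the big $q$-Jacobi difference equation of Koelink and Stokman [14] and Groenevelt [9]. In [9] Casoratians are evaluated explicitly, using a three-term transformation and a theta function identity. The recurrence is also the "variant of the $q$-hypergeometric equation of degree two". Its formal series solutions are derived in [11], [15] from the $q$-Appell equations and from four-term recurrences for the coefficients. Fujii and Nobukawa [6] and Arai and Takemura [3] solve it by Jackson integrals, the latter through $q$-middle convolution. Arai [2] matches these solutions by transformation formulas.

Here a single identity, (2.6), replaces the separate constructions, and linear independence follows from a symmetry and from setting a parameter equal to $1$. The underlying idea is classical: apply an operator of hypergeometric type to a generalized power (compare [16]). Our first use of it is a telescoping form of the integrals in [3], [6], and our second uses the expansion basis of [15].

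Section 2 proves Theorem 1 of [10], on the solutions, their independence and the minimal solution.

Section 3 deduces Theorem 2 of [10], on the measure, by the standard Jost function argument (see for example [17]).

Section 4 shows that the same identity also gives the explicit formula for the polynomials. It is not needed in the earlier sections.

## 2. A first order identity and solutions.

Let $0<|q|<1$ and $ABCD\ne0$. We write $(a)_\infty=\prod_{j\ge0}(1-aq^j)$, $(a)_n=(a)_\infty/(aq^n)_\infty$ for $n\in\mathbb Z$, $(a,b,\dots)_n=(a)_n(b)_n\cdots$, and
$${}_3\phi_2\left({a,b,c\atop d,e};s\right)=\sum_{k\ge0}\frac{(a,b,c)_k}{(q,d,e)_k}s^k .$$
The $q$-binomial theorem [7, Section 1.3] states that $\sum_{k\ge0}(a)_ks^k/(q)_k=(as)_\infty/(s)_\infty$ for $|s|<1$.

The recurrence is
$$X_{n+1}-(z-a_n)X_n+b_n^2X_{n-1}=0,\tag{2.1}$$
$$a_n=\Big(\frac1A+\frac1B+\frac1C+\frac1D\Big)q^n-(1+q)q^{2n-1},$$
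$$b_n^2=\frac q{ABCD}(1-Aq^{n-1})(1-Bq^{n-1})(1-Cq^{n-1})(1-Dq^{n-1}).$$
Put $\alpha=\frac12\sqrt{ABCD/q}$, $x=\alpha z=(u+u^{-1})/2$ and $\lambda_\pm=u^{\pm1}/(2\alpha)$. Let $\lambda,\lambda'$ denote $\lambda_+,\lambda_-$ in either order, so that $z=\lambda+\lambda'$ and $\lambda\lambda'=q/(ABCD)$. We regard everything as a function of $(A,B,C,D,\lambda)\in\Omega=(\mathbb C\setminus\{0\})^5$.

The six functions of [10] are $X_n^{(1),\pm}=X_n^{(1)}(\lambda_\pm)$ and $X_n^{(2)},\dots,X_n^{(5)}$, where
$$X_n^{(1)}(\lambda)=\frac{(A,B,C,D)_n\,\lambda^n}{(ABC\lambda,BCD\lambda)_n}\;{}_3\phi_2\left({BC\lambda,Bq^n,Cq^n\atop ABC\lambda q^n,BCD\lambda q^n};AD\lambda\right),\tag{2.2}$$
$$X_n^{(2)}=\frac{(A,B)_n}{(AB)^n}\;{}_3\phi_2\left({Aq^n,AB\lambda,AB\lambda'\atop Aq/C,Aq/D};\frac{q^{1-n}}B\right).\tag{2.3}$$
The functions $X^{(3)},X^{(4)},X^{(5)}$ arise from $X^{(2)}$ by the interchanges $A\leftrightarrow B$, $A\leftrightarrow C$, $A\leftrightarrow D$ respectively. Where a series diverges it stands for its meromorphic continuation, which is constructed below.

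*The identity.* Set
$$p=AD\lambda,\qquad p'=AD\lambda',\qquad r=BC\lambda=q/p',$$
$$U(t)=(1-At)(1-Dt),\qquad V(t)=pp'(1-Bt)(1-Ct).$$
Since $pp'BC=qAD$, we have $ADa_n=1+pp'-U(q^n)-V(q^{n-1})$ and $(AD)^2b_n^2=U(q^{n-1})V(q^{n-1})$. The substitution $X_n=(A,D)_n(AD)^{-n}Y_n$ therefore puts (2.1) in the birth and death form noted in [10]:
$$(LY)_n:=U(q^n)(Y_{n+1}-Y_n)+V(q^{n-1})(Y_{n-1}-Y_n)+(1-p)(1-p')Y_n=0.\tag{2.4}$$

Let $\sigma\tau\ne0$, and let $Y$ be any sequence satisfying the first order recurrence
$$(\tau-q^n)Y_{n+1}=(\sigma-q^n)Y_n,\qquad n\in\mathbb Z.\tag{2.5}$$
We claim that
$$(LY)_n=\frac{(\sigma-p\tau)(\sigma-p'\tau)}{\sigma\tau}Y_n+\frac{U(\tau)}\tau q^n(Y_{n+1}-Y_n)+\frac{V(\sigma)}\sigma q^{n-1}(Y_{n-1}-Y_n).\tag{2.6}$$
Indeed, (2.5) gives $(\tau-q^n)(Y_{n+1}-Y_n)=(\sigma-\tau)Y_n=-(\sigma-q^{n-1})(Y_{n-1}-Y_n)$, while
$$U(t)-\frac{tU(\tau)}\tau=(\tau-t)\Big(\frac1\tau-ADt\Big),\qquad V(t)-\frac{tV(\sigma)}\sigma=(\sigma-t)\Big(\frac{pp'}\sigma-qADt\Big).$$
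Subtract the last two terms of (2.6) from $(LY)_n$. The two terms in $ADq^n$ cancel, leaving $Y_n$ times $(\sigma-\tau)(1/\tau-pp'/\sigma)+(1-p)(1-p')$. This is the first term of (2.6).

Making the first term of (2.6) vanish will give (2.2). Making the second vanish will give (2.3).

*The first sum.* For $k\ge0$ let $K_k=(r)_k/(q)_k$ and $H_k=(r/q)_k/(q)_k$, and let both be zero for $k<0$. Then $K_k-K_{k-1}=q^kH_k$. The sequence $Y_n=K_{m-n}$ satisfies (2.5) with $\sigma=q^m$ and $\tau=rq^{m-1}=\sigma/p'$. So (2.6) reads
$$(LY)_n=V(q^m)H_{m+1-n}-p'U(rq^{m-1})H_{m-n}.\tag{2.7}$$
Multiply by $w_m=p^m(B,C)_m/(Ar,Dr)_m$ and sum over $n-1\le m\le M$. Since $w_mV(q^m)=p'w_{m+1}U(rq^m)$ and $H_{-1}=0$, the sum telescopes to $w_MV(q^M)H_{M+1-n}=O(|p|^M)$. Hence, for $|p|<1$,
$$\frac{(A,D)_n}{(AD)^n}\sum_{m\ge n}w_mK_{m-n}\tag{2.8}$$
solves (2.1). With $m=n+k$ this is (2.2), term by term.

*The second sum.* The sequence $e_k(n)=(Aq^n)_kq^{-nk}$ satisfies (2.5) with $\tau=1/A$ and $\sigma=q^{-k}/A$. Also $q^n(e_k(n-1)-e_k(n))=-(1-q^k)e_{k-1}(n)$, where $e_{-1}=0$. Now (2.6) reads
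$$q^kLe_k=(1-pq^k)(1-p'q^k)e_k-D(1-q^k)(1-Aq^k/B)(1-Aq^k/C)e_{k-1}.$$
Multiply by $D^{-k}(p,p')_k/(q,Aq/B,Aq/C)_k$ and sum over $0\le k\le M$. The sum telescopes to a single term, which is $O(|Dq^n|^{-M})$. Hence
$$Y_n={}_3\phi_2\left({Aq^n,p,p'\atop Aq/B,Aq/C};\frac{q^{1-n}}D\right)\tag{2.9}$$
satisfies (2.4) when $|Dq^n|>1$. The corresponding $X_n$ is (2.3) with $B\leftrightarrow D$. As (2.1) is symmetric in $A,B,C,D$, permuting the parameters gives $X^{(2)},\dots,X^{(5)}$.

*Continuation and asymptotics.* The regions $|q^{1-n}/D|<1$ of convergence of (2.9) are connected and increase to $\Omega$ as $n\to-\infty$. Running the recurrence forward from large negative $n$ thus continues every term meromorphically to $\Omega$, and the recurrence persists.

For (2.8), expand $h(t)=(Art,Drt)_\infty/(Bt,Ct)_\infty=\sum_j h_jt^j$ and note that $w_m=p^mh(q^m)/h(1)$. Suppose that $|p|<1$ and that
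$$|q^n|\max(|A|,|B|,|C|,|D|)<1.\tag{2.10}$$
Then (2.8) becomes an absolutely convergent double series. Summing over $m$ by the $q$-binomial theorem gives
$$X_n^{(1)}(\lambda)=\kappa(\lambda)F_n(\lambda),\qquad \kappa(\lambda)=\frac{(A,B,C,D,ABCD\lambda^2)_\infty}{(ABC\lambda,BCD\lambda,AD\lambda)_\infty},\tag{2.11}$$
$$F_n(\lambda)=\frac{\lambda^n}{(Aq^n,Dq^n)_\infty}\sum_{j\ge0}\frac{(p)_j}{(pr)_j}h_jq^{nj}.$$
(This step is Heine's method. The result is Andrews' reduction of a $q$-Appell series [1], applied to this equation in [2].)

The last series defines a meromorphic function on the whole region (2.10), whatever the size of $p$. So $F_n$ satisfies (2.1) for large $n$, by the identity theorem. The regions (2.10) are connected and increase to $\Omega$ as $n\to+\infty$. Running (2.1) backward therefore continues every $F_n$, and with it $X_n^{(1)}$, to $\Omega$. By uniqueness, all these continuations agree with those used in [10].

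Reaching $F_0$ requires division only by $b_n^2$ with $n\ge1$. Hence, wherever $(A,B,C,D,pr)_\infty\ne0$, all $F_n$ with $n\ge0$ are holomorphic and
$$F_n(\lambda)=\lambda^n(1+O(q^n)),\qquad n\to\infty.\tag{2.12}$$
Since $pr=q\lambda/\lambda'$, the condition $(pr)_\infty\ne0$ is automatic when $|\lambda|\le|\lambda'|$.

*Minimality.* Assume that $b_n^2\ne0$ for $n\ge1$, that is, $(A,B,C,D)_\infty\ne0$. Label the roots so that $|\lambda_-|\le|\lambda_+|$, and write $F_n^\pm=F_n(\lambda_\pm)$. The Casoratian $W_n(X,Z)=X_nZ_{n+1}-X_{n+1}Z_n$ of two solutions satisfies $W_n=b_n^2W_{n-1}$, so
$$W_n=(\lambda_+\lambda_-)^n(A,B,C,D)_nW_0.\tag{2.13}$$
If a solution $(Z_n)_{n\ge0}$ is not a multiple of $F^-$, then $W_0(F^-,Z)\ne0$. By (2.12) and (2.13),
$$\frac{Z_{n+1}}{F^-_{n+1}}-\frac{Z_n}{F^-_n}=\frac{W_n(F^-,Z)}{F_n^-F_{n+1}^-}\sim c\Big(\frac{\lambda_+}{\lambda_-}\Big)^n,\qquad c\ne0.$$
For $x\notin[-1,1]$ we have $|\lambda_+/\lambda_-|>1$, and summation gives $Z_n/F_n^-\sim c'(\lambda_+/\lambda_-)^n$ with $c'\ne0$. Thus $F_n^-/Z_n\to0$, which says that $F^-$ is minimal. The same display shows that, for every $x$,
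$$\text{a solution with } Z_n=o(|\lambda_+|^n)\text{ is a multiple of }F^-.\tag{2.14}$$
Letting $n\to\infty$ in (2.13) also gives
$$W_0(F^-,F^+)=\frac{\lambda_+-\lambda_-}{(A,B,C,D)_\infty}.\tag{2.15}$$

*Independence.* We show that none of the fifteen Casoratians $W_0$ vanishes identically on $\Omega$. Take $|B|>1$, and let all unspecified parameters be generic.

At $A=1$ we have $(X_0^{(2)},X_1^{(2)})=(1,0)$, so $W_0(X^{(2)},X^{(k)})=X_1^{(k)}$. For $k=4,5$ this is nonzero at $BC\lambda=1$ and $BD\lambda=1$ respectively, where the series reduces to $1$. For $k=3$, put $c_j=(Bq,AB\lambda,AB\lambda')_j/(q,Bq/C,Bq/D)_j$ and $c_{-1}=0$. Then
$$X_1^{(3)}=(1-1/B)\sum_{j\ge0}(c_j-c_{j-1})A^{-j}.$$
This converges for $|A|>|q|$, because $c_j-c_{j-1}=O(q^j)$ locally uniformly. At $A=1$ it equals $(1-1/B)c_\infty\ne0$.

Next take $|A|>1$. At $C=1$ we have $(X_0^{(4)},X_1^{(4)})=(1,0)$, while $X_1^{(3)}\ne0$ at $AB\lambda=1$ and $X_1^{(5)}\ne0$ at $BD\lambda=1$. In the same way, $D=1$ separates $X^{(5)}$ from $X^{(3)}$. This settles the six pairs among $X^{(2)},\dots,X^{(5)}$.

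The pair $X^{(1),\pm}$ is settled by (2.15). Finally, the involution $\lambda\leftrightarrow\lambda'$ of $\Omega$ exchanges $X^{(1),\pm}$ and fixes each $X^{(k)}$ with $k\ge2$. If the nonzero solution $X^{(k)}$ were identically proportional to one of $X^{(1),\pm}$, it would be proportional to both, contrary to (2.15). We have proved the following.

**Theorem 1** ([10, Theorem 1]). *The functions $X_n^{(1),\pm},X_n^{(2)},\dots,X_n^{(5)}$ are meromorphic on $\Omega$ and satisfy (2.1). They are pairwise linearly independent, in the sense that no Casoratian of two of them vanishes identically.*

*Suppose that $b_n^2\ne0$ for $n\ge1$, that $\alpha z\notin[-1,1]$, and that $|\lambda_-|<|\lambda_+|$. Then $X_n^{(1),-}/\kappa(\lambda_-)$, $n\ge0$, has at most removable singularities and is the minimal solution of (2.1).*

*Note 1.* The independence assertion in [10] has to be understood generically, as it is here. For example, $X^{(2)}=X^{(3)}$ when $A=B$ or $AB\lambda=1$.

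*Note 2.* If some $b_n^2$ with $n\ge1$ vanishes, the minimality argument applies unchanged from the last such index onward.

## 3. The Stieltjes transform and the measure.

We continue to assume that $b_n^2\ne0$ for $n\ge1$. The function $J(\lambda)=(z-a_0)F_0(\lambda)-F_1(\lambda)$ is holomorphic for $0<|ABCD\lambda^2|<1$, a region which contains the circle $|u|=1$. As a meromorphic function on $\Omega$ it equals $b_0^2X^{(1)}_{-1}/\kappa$. So (2.2) and (2.11) give
$$J(\lambda)=\frac{\lambda'\,\Psi(\lambda)}{(A,B,C,D,ABCD\lambda^2)_\infty},\tag{3.1}$$
$$\Psi(\lambda)=(ABC\lambda/q,BCD\lambda/q,AD\lambda)_\infty\;{}_3\phi_2\left({BC\lambda,B/q,C/q\atop ABC\lambda/q,BCD\lambda/q};AD\lambda\right).$$
For fixed $A,B,C,D$, formula (3.1) holds as written for small $\lambda$, and it continues $\Psi$ to the region above.

Pincherle's theorem [8] states that a minimal solution $F^-$ gives the value $F_1^-/F_0^-$ of the fraction $b_1^2/(z-a_1-b_2^2/(z-a_2-\cdots))$. Thus
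$$\cfrac1{z-a_0-\cfrac{b_1^2}{z-a_1-\cdots}}=\frac{F_0(\lambda_-)}{J(\lambda_-)},\qquad x\notin[-1,1],$$
which is (3.3) of [10]. We do not need this to find the measure.

Let $P_n(z)$ be the solution of (2.1) with $P_{-1}=0$ and $P_0=1$. Assume that $a_n$ is real for $n\ge0$ and that $b_n^2>0$ for $n\ge1$. These conditions, tacit in [10], are necessary for orthogonality with respect to a positive measure on the real line. Since $b_n^2\to1/(4\alpha^2)$, we may take $\alpha>0$. Favard's theorem for bounded coefficients [5] provides a compactly supported probability measure $\mu$ with
$$\int P_m(x/\alpha)P_n(x/\alpha)\,d\mu(x)=\delta_{mn}\,b_1^2\cdots b_n^2=\delta_{mn}(2\alpha)^{-2n}(A,B,C,D)_n .$$

For nonreal $z$ put $Q_n=\int P_n(s/\alpha)(z-s/\alpha)^{-1}d\mu(s)$. By orthogonality, $Q_n$ satisfies (2.1) for $n\ge1$, and $(z-a_0)Q_0-Q_1=1$. The Cauchy-Schwarz inequality gives $Q_n=O((2\alpha)^{-n})=o(|\lambda_+|^n)$. Hence $Q_n=F_n^-/J(\lambda_-)$ by (2.14). In particular,
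$$S(x):=\int\frac{d\mu(s)}{x-s}=\frac{F_0(\lambda_-)}{\alpha J(\lambda_-)}.\tag{3.2}$$
We use Stieltjes inversion in the following form: if $S$ extends continuously to an open real interval from above and from below, then $d\mu=(S(x-i0)-S(x+i0))\,dx/(2\pi i)$ on that interval.

Suppose that $z$ is real and $J(\lambda)=0$. Then $F_n(\lambda)=F_0(\lambda)P_n(z)$. By (2.12), $F_0(\lambda)\ne0$ and $\lambda=\lim P_{n+1}(z)/P_n(z)$ is real.

Now let $x=\cos\theta$ and $u=e^{i\theta}$ with $0<\theta<\pi$. We have just seen that $J(\lambda_\pm)\ne0$. The smaller root tends to $\lambda_\mp$ at $x\pm i0$. By (3.2), (2.15) and (3.1), $\mu$ therefore has on $(-1,1)$ the density
$$\omega(x)=\frac{W_0(F^-,F^+)}{2\pi i\alpha J(\lambda_+)J(\lambda_-)}=\frac{(A,B,C,D,u^2,u^{-2})_\infty}{2\pi\sqrt{1-x^2}\;\Psi(\lambda_+)\Psi(\lambda_-)}.\tag{3.3}$$
Here we used $ABCD\lambda_\pm^2=qu^{\pm2}$ and $(1-u^2)(1-u^{-2})=4\sin^2\theta$. This is the weight (3.10) of [10].

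Off $[-1,1]$, the right side of (3.2) is meromorphic, and its real poles are exactly the real points where $J(\lambda_-)=0$. So there $\mu$ consists of point masses at exactly those points.

There is no mass at $x=\pm1$. Otherwise Bessel's inequality, applied to the indicator function of that point, would give $P_n(z)=o((2\alpha)^{-n})$. By (2.14) and (2.12), every $P_n(z)$ would then vanish, contrary to $P_0=1$.

When $C=q$ the series in $\Psi$ equals $1$, so $\Psi(\lambda)=(AB\lambda,AD\lambda,BD\lambda)_\infty$. This completes the proof of the second theorem.

**Theorem 2** ([10, Theorem 2]). *Let $a_n$ be real for $n\ge0$ and let $b_n^2>0$ for $n\ge1$. The polynomials $P_n(x/\alpha)$ are orthogonal with respect to the probability measure consisting of the density (3.3) on $(-1,1)$ and point masses at the real $x$ with $|x|>1$ and $\Psi(\lambda_-)=0$. Here $\lambda_-=(x-\operatorname{sgn}(x)\sqrt{x^2-1})/(2\alpha)$ for $|x|>1$.*

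*For $C=q$ the mass points are given by the zeros of $(AB\lambda_-,AD\lambda_-,BD\lambda_-)_\infty$, and*
$$\omega(x)=\frac{(A,B,q,D,u^2,u^{-2})_\infty}{2\pi\sqrt{1-x^2}\,\prod_\pm(AB\lambda_\pm,AD\lambda_\pm,BD\lambda_\pm)_\infty}.$$

## 4. Explicit polynomials.

In [10] the $P_n$ are also written as a double sum, found by the generating function method of Ismail and Libis [12]. The first order recurrence on which that method rests follows at once from (2.7). All identities in this section are between rational functions of the parameters.

Put $\xi_n=(BC/q)^nP_n/(B,C)_n$. If $Y_n=0$ for all large $n$, then
$$\sum_{n\ge0}\xi_n(LY)_n=V(1/q)Y_{-1},$$
because (2.1) makes the coefficient of each $Y_n$ with $n\ge0$ vanish. Take $Y_n=K_{\ell-1-n}$ and set $g_\ell=\sum_{n=0}^\ell\xi_nH_{\ell-n}$. By (2.7),
$$V(q^{\ell-1})g_\ell-p'U(rq^{\ell-2})g_{\ell-1}=V(1/q)K_\ell,\qquad g_0=1,$$
and therefore
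$$g_\ell=\frac{(Ar/q,Dr/q)_\ell}{p^\ell(B,C)_\ell}\sum_{j=0}^\ell\frac{(B/q,C/q,r)_j}{(q,Ar/q,Dr/q)_j}p^j .$$
By the $q$-binomial theorem, the power series $\sum_kH_ks^k$ has reciprocal $\sum_k(p')_k(s/p')^k/(q)_k$. Hence
$$\xi_n=\sum_{\ell=0}^n\frac{(p')_{n-\ell}}{(q)_{n-\ell}}\,p'^{\,\ell-n}g_\ell=\frac{(p')_n}{p'^{\,n}(q)_n}\sum_{\ell=0}^n\frac{(q^{-n})_\ell}{(rq^{-n})_\ell}q^\ell g_\ell ,$$
that is,
$$P_n(z)=\lambda^n\frac{(B,C,p')_n}{(q)_n}\sum_{\ell=0}^n\frac{(q^{-n},Ar/q,Dr/q)_\ell}{(rq^{-n},B,C)_\ell}\Big(\frac qp\Big)^\ell\sum_{j=0}^\ell\frac{(B/q,C/q,r)_j}{(q,Ar/q,Dr/q)_j}p^j .$$
The interchanges $A\leftrightarrow B$, $C\leftrightarrow D$ leave $P_n$ unchanged. After making them and putting $\lambda=u/(2\alpha)$, we obtain formula (4.12) of [10].

## References

1. G.E. Andrews, Summations and transformations for basic Appell series, *J. London Math. Soc.* (2) **4** (1972), 618-622.
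2. Y. Arai, Solutions to variant of $q$-hypergeometric equation of degree 2 associated with $q$-middle convolution, arXiv:2403.02662.
3. Y. Arai and K. Takemura, On $q$-middle convolution and $q$-hypergeometric equations, *SIGMA* **19** (2023), 037.
4. R. Askey and J. Wilson, Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials, *Mem. Amer. Math. Soc.* **319** (1985).
5. T.S. Chihara, An Introduction to Orthogonal Polynomials, Gordon and Breach, New York, 1978.
6. T. Fujii and T. Nobukawa, Hypergeometric solutions for variants of the $q$-hypergeometric equation, arXiv:2207.12777.
7. G. Gasper and M. Rahman, Basic Hypergeometric Series, Cambridge University Press, Cambridge, 1990.
8. W. Gautschi, Computational aspects of three-term recurrence relations, *SIAM Review* **9** (1967), 24-82.
9. W. Groenevelt, The vector-valued big $q$-Jacobi transform, arXiv:math/0612643.
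10. D.P. Gupta, M.E.H. Ismail and D.R. Masson, Contiguous relations, basic hypergeometric functions, and orthogonal polynomials III. Associated continuous dual $q$-Hahn polynomials, *J. Comput. Appl. Math.* **68** (1996), 115-149. Our numbering of its formulas follows arXiv:math/9411226.
11. N. Hatano, R. Matsunawa, T. Sato and K. Takemura, Variants of $q$-hypergeometric equation, arXiv:1910.12560.
12. M.E.H. Ismail and C.A. Libis, Contiguous relations, basic hypergeometric functions and orthogonal polynomials I, *J. Math. Anal. Appl.* **141** (1989), 349-372.
13. M.E.H. Ismail and M. Rahman, The associated Askey-Wilson polynomials, *Trans. Amer. Math. Soc.* **328** (1991), 201-237.
14. E. Koelink and J.V. Stokman, The big $q$-Jacobi function transform, arXiv:math/9904111.
15. R. Matsunawa, T. Sato and K. Takemura, Variants of confluent $q$-hypergeometric equations, arXiv:2005.13223.
16. A.F. Nikiforov, S.K. Suslov and V.B. Uvarov, Classical Orthogonal Polynomials of a Discrete Variable, Springer, Berlin, 1991.
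17. D.R. Yafaev, Analytic scattering theory for Jacobi operators and Bernstein-Szegő asymptotics of orthogonal polynomials, arXiv:1711.05029.
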